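\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}

\title{A short proof of the signless Laplacian spectral Tur\'{a}n theorem for color-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a color-critical graph with $\chi(F)=r+1$. By a theorem of Simonovits, the Tur\'{a}n graph $T_{n,r}$ has more edges than any other $F$-free graph of the same large order. Zheng, Li and Li [Linear Algebra Appl. 730 (2026)] showed that for $r\ge 3$ it is also the unique maximizer of the signless Laplacian spectral radius. We give a short, self-contained proof of their theorem, including the case of equality. The inequality $(a+b)^2\le(1+a^2)(1+b^2)$ turns the Perron vector into vertex weights of order $1/n$, and what remains is a weighted count of edges. The proof needs no spectral vertex deletion, stability theorem or removal lemma, and it quotes no result from extremal graph theory.
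\end{abstract}

{\bf MSC classification}\,: 05C35, 05C50

{\bf Keywords}\,: Tur\'{a}n graph; Color-critical graphs; Signless Laplacian spectral radius; Vertex weights.

\section{Introduction}

All graphs are finite and simple. For a vertex $v$ of a graph $G=(V,E)$, let $N(v)$ be its neighborhood, let $d(v)=|N(v)|$, and let
\[ M(v):=V\setminus N(v). \]
In particular, $v\in M(v)$. The number of edges, the chromatic number and the subgraph induced by a set $U$ are written $e(G)$, $\chi(G)$ and $G[U]$. A {\it weighting} of $V$ is a family of positive numbers $(w_v)_{v\in V}$ with sum $1$. For $U\subseteq V$, we put
\[ w(U):=\sum_{v\in U}w_v \qquad\text{and}\qquad e_w(U):=\sum_{uv\in E(G[U])}w_uw_v . \]

\subsection{The classical results}

A graph is {\it $F$-free} if none of its subgraphs is a copy of $F$. Tur\'{a}n \cite{Turan41} proved that the only $K_{r+1}$-free graph of order $n$ with the most edges is $T_{n,r}$, the complete $r$-partite graph whose class sizes differ by at most one. If $s$ is the remainder of $n$ modulo $r$, then
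\begin{equation}\label{eq-edges}
e(T_{n,r})=\Big(1-\frac1r\Big)\frac{n^2}{2}-\frac{s(r-s)}{2r}\ge \Big(1-\frac1r\Big)\frac{n^2}{2}-\frac r8 .
\end{equation}

Call $F$ {\it color-critical} if $\chi(F-e)<\chi(F)$ for some edge $e$. Simonovits \cite{S1968} showed that, for large $n$, Tur\'{a}n's theorem stays true when $K_{r+1}$ is replaced by any color-critical $F$ with $\chi(F)=r+1\ge3$. For the same graphs $F$, Erd\H{o}s and Simonovits \cite{ES1973} proved that a large $F$-free graph with minimum degree above $\frac{3r-4}{3r-1}n$ is $r$-partite. The case of cliques is due to Andr\'{a}sfai, Erd\H{o}s and S\'{o}s \cite{AES1974}. Bounds of Tur\'{a}n type for the adjacency spectral radius were found by Wilf \cite{Wil1986} for cliques and by Nikiforov \cite{N2009} for color-critical graphs.

\subsection{The signless Laplacian spectral radius}

Let $Q(G)$ be the sum of the adjacency matrix and the diagonal matrix of degrees. Its largest eigenvalue $q(G)$ is the {\it signless Laplacian spectral radius}. By the Perron--Frobenius theorem, $q(G)$ has a nonnegative eigenvector $\mathbf{x}$, which we call a {\it Perron vector} whether or not $G$ is connected. It satisfies
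\begin{equation}\label{eq-eigen}
\big(q(G)-d(v)\big)x_v=\sum_{u\in N(v)}x_u
\qquad\text{and}\qquad
q(G)\sum_{v\in V}x_v^2=\sum_{uv\in E}(x_u+x_v)^2 .
\end{equation}
The Rayleigh quotient of the all-ones vector is $4e(G)/n$, so (\ref{eq-edges}) gives
\begin{equation}\label{eq-qT}
q(T_{n,r})\ge 2\Big(1-\frac1r\Big)n-\frac{r}{2n}.
\end{equation}

For $K_{r+1}$-free graphs, de Abreu and Nikiforov \cite{AN2013} obtained $q(G)\le 2(1-\frac1r)n$, and He, Jin and Zhang \cite{HJZ2013} obtained the exact bound $q(G)\le q(T_{n,r})$. Zheng, Li and Li \cite{ZLL2026} extended the exact bound to all color-critical graphs with $r\ge3$; this is Theorem \ref{main} below. Their proof adapts a criterion of Keevash, Lenz and Mubayi \cite{KLM2014}. It repeatedly deletes a vertex with the smallest Perron entry, estimates the loss in $q$ at each step, and shows that the process stops at a graph of large minimum degree. It relies on an eigenvector inequality from \cite{AN2013} and on the theorems of \cite{S1968}, \cite{ES1973} and \cite{HJZ2013}.

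Several later results contain Theorem \ref{main}. Zheng, Li and Fan \cite{ZLF2026} found color-critical subgraphs of logarithmic order, again by iterated deletion. Wu, Lu and Kang \cite{WLK2026} treated the $\alpha$-spectral radius. Chen, Jin, Zhang and Zhang \cite{CJZZ2026a} used the criterion of \cite{ZLL2026} for all $F$ with Tur\'{a}n number $e(T_{n,r})+O(1)$. Chen, Jin, Zhang and Zheng \cite{CJZZ2026b} settled the $t$-color-critical case by symmetrization, an induction on $n$ and the spectral stability theorem of \cite{ZLF2026}. Lou, Liu and Wang \cite{LLW2026} counted copies of $F$ using that stability theorem and the graph removal lemma.

\medskip
\noindent{\bf Motivation.}
The deletion method has to follow the Perron vector through a long sequence of subgraphs, and the proofs based on the stability theorem of \cite{ZLF2026} inherit that work. Our aim is to show that Theorem \ref{main} needs none of it. Two one-line estimates on the Perron vector of $G$ itself are enough to reduce the problem to an elementary count.

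\section{Main results}

We prove the theorem of Zheng, Li and Li in its original form.

\begin{theorem}[Zheng--Li--Li \cite{ZLL2026}]\label{main}
For each color-critical graph $F$ with $\chi(F)=r+1\ge4$ there is an $n_0$ such that every $F$-free graph $G$ of order $n\ge n_0$ satisfies
\[ q(G)\le q(T_{n,r}), \]
with equality exactly when $G=T_{n,r}$.
\end{theorem}

The comparison among $r$-partite graphs is easy (Lemma \ref{lem-partite}), so the main task is the following statement.

\begin{theorem}\label{structure}
Let $F$ be color-critical with $\chi(F)=r+1\ge4$, and let $n$ be sufficiently large. If $G$ is an $F$-free graph of order $n$ and
\[ q(G)>2\Big(1-\frac1r\Big)n-\frac{1}{2r^5}, \]
then $G$ is $r$-partite.
\end{theorem}

\noindent{\bf Our approach.}
Scale a Perron vector so that $\sum_v x_v^2=n$, and give $v$ the weight $w_v=(1+x_v^2)/(2n)$. Then $q(G)\le 4n\,e_w(V)$, and all weights lie between $1/(2n)$ and $5/n$. The proof of Theorem \ref{structure} makes no further use of eigenvalues. A set $U$ with the largest surplus of edge weight has large weighted minimum degree, so it induces an $r$-partite graph. This forces $w(U)>1-1/(2n)$, and hence $U=V$.

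The idea of reading a Perron vector as a weighting in the sense of Motzkin and Straus \cite{MS1965} goes back to Wilf \cite{Wil1986}; see Li \cite{Li2026} for another passage from weighted to spectral Tur\'{a}n theorems. The upper bound on the Perron entries also occurs in \cite[proof of Lemma 2.3]{LLW2026}, and the choice of $U$ is the standard way to find a subgraph of large minimum degree. The ingredient that we have not seen elsewhere is the weighting by $1+x_v^2$, with the reduction that it gives. The lemmas of Section \ref{sec-lemmas} are versions of known facts. We prove them in full, so that the argument depends only on the Perron--Frobenius theorem, the Rayleigh principle and the inequalities of Cauchy--Schwarz and Jensen.

\section{Some auxiliary lemmas}\label{sec-lemmas}

From now on, $F$ is a color-critical graph with $\chi(F)=r+1\ge4$, and
\[ t:=|V(F)|,\qquad \varepsilon:=r^{-5},\qquad \eta:=\frac{\varepsilon^{\,rt^r}}{rt^2}. \]

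The first lemma is a weighted form of Erd\H{o}s's theorem on complete $r$-partite hypergraphs \cite{Erd1964}, with the usual proof by convexity.

\begin{lem}\label{lem-box}
Let $w$ be a weighting of $V$ with all weights at most $\eta$. Suppose that $r$ independent samples from $w$ form a tuple in $S\subseteq V^r$ with probability at least $\varepsilon^r$. Then $B_1\times\cdots\times B_r\subseteq S$ for some sets $B_1,\ldots,B_r$ of size $t$.
\end{lem}

\begin{proof}
Take independent samples $v_{i,j}$ from $w$, where $1\le i\le r$ and $1\le j\le t$. For $0\le k\le r$, let $A_k$ be the event that
\[ (v_{1,j_1},\ldots,v_{k,j_k},v_{k+1,1},\ldots,v_{r,1})\in S\qquad\text{for all } j_1,\ldots,j_k. \]
For $k\ge1$, condition on all $v_{i,j}$ with $i\ne k$, and let $Z$ be the conditional probability of $A_{k-1}$. Then $A_k$ is the intersection of $t$ conditionally independent events of probability $Z$, one for each value of $j_k$. Hence $\mathbb{P}(A_k)=\mathbb{E}[Z^t]\ge(\mathbb{E}Z)^t=\mathbb{P}(A_{k-1})^t$, and so $\mathbb{P}(A_r)\ge\varepsilon^{rt^r}$. The probability that $v_{i,j}=v_{i,j'}$ for some $i$ and some $j\ne j'$ is at most $r\binom t2\eta<\varepsilon^{rt^r}$. Choose an outcome in $A_r$ with no such repetition, and put $B_i=\{v_{i,1},\ldots,v_{i,t}\}$.
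\end{proof}

The second lemma is a weighted form of the Erd\H{o}s--Simonovits theorem \cite{ES1973}. We do not need the sharp threshold, which is why a short proof is possible. Finding $F$ from many cliques on one edge is a familiar device; see, e.g., \cite{N2009}.

\begin{lem}\label{lem-degree}
Let $w$ be a weighting of the vertices of an $F$-free graph $H$. If $w_v\le\eta$ and $w(M(v))\le\frac1r+\varepsilon$ for every vertex $v$, then $H$ is $r$-partite.
\end{lem}

\begin{proof}
The common neighborhood of at most $r-1$ vertices has weight at least $1-(r-1)(\frac1r+\varepsilon)\ge\varepsilon$. In particular, $H$ contains $K_r$. We first claim that
\begin{equation}\label{eq-union}
w\big(M(a)\cup M(b)\big)\ge\frac2r-(r-1)\varepsilon\qquad\text{for every edge } ab.
\end{equation}
Suppose that this fails for $ab$. Let $S$ be the set of ordered cliques $(v_1,\ldots,v_r)$ with $v_1,\ldots,v_{r-1}\in N(a)\cap N(b)$, and build such a clique one vertex at a time. For $i\le r-1$, the vertex $v_i$ must avoid $M(a)\cup M(b)$ and at most $r-2$ sets $M(v_j)$. Their total weight is at most
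\[ \frac2r-(r-1)\varepsilon+(r-2)\Big(\frac1r+\varepsilon\Big)=1-\varepsilon. \]
The vertex $v_r$ can be any common neighbor of $v_1,\ldots,v_{r-1}$. So $S$ has probability at least $\varepsilon^r$, and Lemma \ref{lem-box} gives $t$-sets with $B_1\times\cdots\times B_r\subseteq S$. The $r$ sets $B_1,\ldots,B_{r-1},B_r\cup\{a,b\}$ are completely joined to one another, hence disjoint, and the last contains the edge $ab$. For a critical edge $e$ of $F$, a proper $r$-coloring of $F-e$ gives both ends of $e$ the same color. Thus $F$ embeds in these sets with $e$ mapped to $ab$. This contradiction proves (\ref{eq-union}).

Put $\gamma=(r+1)\varepsilon$, and note that $(r^2+r+1)\gamma<1/r$ since $r\ge3$. Every vertex has a neighbor, so (\ref{eq-union}) and the hypothesis $w(M(v))\le\frac1r+\varepsilon$ give
\begin{equation}\label{eq-disjoint}
w(M(v))\ge\frac1r-\gamma\ \text{ for every vertex } v,\qquad
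w\big(M(a)\cap M(b)\big)\le\gamma\ \text{ for every edge } ab.
\end{equation}
Take any clique $v_1,\ldots,v_r$, and let $V_i=M(v_i)\setminus\bigcup_{j\ne i}M(v_j)$. These sets are disjoint and $w(V_i)\ge\frac1r-r\gamma$, so the vertices outside them have total weight at most $r^2\gamma$. It follows that
\begin{equation}\label{eq-star}
\text{no vertex $z$ has neighbors $a_1,\ldots,a_r$ with $V_i\subseteq M(a_i)$ for all $i$.}
\end{equation}
Indeed, $M(z)$ would meet each $V_i$ in weight at most $\gamma$, giving $w(M(z))\le r\gamma+r^2\gamma<\frac1r-\gamma$, contrary to (\ref{eq-disjoint}).

Taking $a_i=v_i$ in (\ref{eq-star}) shows that the clique has no common neighbor. The clique was arbitrary, so $H$ is $K_{r+1}$-free. Each $V_i$ is completely joined to a copy of $K_{r-1}$ and is therefore independent; that is, $V_i\subseteq M(a)$ for all $a\in V_i$. By (\ref{eq-star}) again, no vertex has a neighbor in every $V_i$. So we may color each vertex $z$ with an index $i$ such that $V_i\subseteq M(z)$. Since $w(V_i)>\gamma$, this coloring is proper by (\ref{eq-disjoint}).
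\end{proof}

The last lemma is a special case of the theorem of He, Jin and Zhang \cite{HJZ2013}. The concavity argument is also known; compare \cite[Lemma 2.2]{LLW2026}.

\begin{lem}\label{lem-partite}
If $G$ is an $r$-partite graph of order $n\ge r\ge3$ and $q(G)\ge q(T_{n,r})$, then $G=T_{n,r}$.
\end{lem}

\begin{proof}
Put $\beta=q(T_{n,r})-n$. By (\ref{eq-qT}) we have $\beta>0$, so $h(s)=s/(\beta+2s)$ is strictly concave for $s\ge0$. Let $n_1,\ldots,n_r\ge0$ be the class sizes of $G$. Take a Perron vector with sum $1$, and let $X_i$ be its sum over the $i$-th class. For $v$ in that class, (\ref{eq-eigen}) gives
\[ (\beta+n_i)x_v\le\big(q(G)-d(v)\big)x_v\le 1-X_i. \]
Summing over the class yields $X_i\le h(n_i)$, so $\sum_i h(n_i)\ge1$. For $T_{n,r}$ all these steps are equalities, so the balanced sizes give the sum $1$. By strict concavity, all other sizes give a smaller sum. Hence the $n_i$ are balanced and $G\subseteq T_{n,r}$. As $T_{n,r}$ is connected, its proper subgraphs have smaller $q$ by the Perron--Frobenius theorem. Thus $G=T_{n,r}$.
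\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{structure}}

\begin{proof}[{\bf Proof of Theorem \ref{structure}}]
Write $G=(V,E)$ and $q=q(G)$, and take a Perron vector with $\sum_v x_v^2=n$. By the Cauchy--Schwarz inequality, $\sum_v x_v\le n$. Since $r\ge3$, we have $q-d(v)>(\frac43n-1)-(n-1)=\frac n3$, so (\ref{eq-eigen}) gives $x_v\le3$ for every $v$. Therefore
\[ w_v:=\frac{1+x_v^2}{2n}\qquad\text{is a weighting with}\qquad \frac1{2n}\le w_v\le\frac5n . \]
The identity $(1+a^2)(1+b^2)=(a+b)^2+(1-ab)^2$ shows that
\begin{equation}\label{eq-key}
qn=\sum_{uv\in E}(x_u+x_v)^2\le\sum_{uv\in E}(1+x_u^2)(1+x_v^2)=4n^2e_w(V).
\end{equation}

Let $c=1-\frac1r-\frac\varepsilon2$, and choose $U\subseteq V$ to maximize
\[ f(U):=2e_w(U)-c\,w(U)^2. \]
By (\ref{eq-key}) and the hypothesis $q>2(1-\frac1r)n-\frac\varepsilon2$,
\begin{equation}\label{eq-f}
f(U)\ge f(V)\ge\frac{q}{2n}-c>\frac\varepsilon2\Big(1-\frac1{2n}\Big).
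\end{equation}
In particular, $w(U)^2\ge f(U)>\varepsilon/4$. So for large $n$, the weighting $w'_u=w_u/w(U)$ of $U$ satisfies $w'_u\le 10/(\sqrt\varepsilon\,n)\le\eta\le\varepsilon$. For each $u\in U$, maximality gives
\[ 0\le f(U)-f(U\setminus\{u\})=2w_u\,w\big(N(u)\cap U\big)-2c\,w_u\,w(U)+c\,w_u^2. \]
Dividing by $2w_uw(U)$, we obtain
\[ w'\big(N(u)\cap U\big)\ge c-\frac{c\,w'_u}{2}\ge1-\frac1r-\varepsilon. \]
By Lemma \ref{lem-degree}, the graph $G[U]$ is $r$-partite, with classes $U_1,\ldots,U_r$ say. The Cauchy--Schwarz inequality now gives
\[ 2e_w(U)\le w(U)^2-\sum_{i=1}^r w(U_i)^2\le\Big(1-\frac1r\Big)w(U)^2, \]
so $f(U)\le\frac\varepsilon2w(U)^2\le\frac\varepsilon2w(U)$. Comparing with (\ref{eq-f}), we find $w(U)>1-\frac1{2n}$. Every vertex has weight at least $\frac1{2n}$, so $U=V$ and $G$ is $r$-partite.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Let $n>r^6$ be large enough for Theorem \ref{structure}, and let $G$ be an $F$-free graph of order $n$ with $q(G)\ge q(T_{n,r})$. By (\ref{eq-qT}) and Theorem \ref{structure}, $G$ is $r$-partite, and then $G=T_{n,r}$ by Lemma \ref{lem-partite}. So every other $F$-free graph of order $n$ has $q(G)<q(T_{n,r})$. The graph $T_{n,r}$ is itself $F$-free because $\chi(F)>r$.
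\end{proof}

\section{Concluding remarks}

\subsection{Forbidding cliques}

Inequality (\ref{eq-key}) holds for every graph. Motzkin and Straus \cite{MS1965} proved that $2e_w(V)\le1-\frac1r$ for every weighting of a $K_{r+1}$-free graph. Together, these give the bound $q(G)\le2(1-\frac1r)n$ of de Abreu and Nikiforov \cite{AN2013} for all $n$ and all $r\ge2$.

\subsection{The hypotheses on $r$ and $n$}

In Theorem \ref{structure}, the essential use of $r\ge3$ is the estimate $q-d(v)>n/3$, which keeps all the weights small. For $r=2$ they need not be small: the star of order $n$ has $q=n=q(T_{n,2})$, and its center receives weight $1/2$. Joining two leaves produces a $C_5$-free graph that is not bipartite and has $q>n$. So both theorems fail for $r=2$, as was noted for Theorem \ref{main} in \cite{ZLL2026}.

The proof requires only $n>r^6$ and $n\ge10/(\eta\sqrt\varepsilon)$. Hence Theorem \ref{main} holds with $n_0=10\,t^2r^{5rt^r+4}$, where $t=|V(F)|$. We have not tried to optimize this value. For fixed $r$, the longer argument of \cite{ZLF2026} gives a better threshold, exponential in $t$.

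\end{document}
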